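\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\bin}{bin}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\newcommand{\la}{\lambda}
\newcommand{\half}{\frac{1}{2}}

\title{Determinants of Cactus Group Actions on Young Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{LR}, Liao and Rybnikov show that the cactus group acts on the standard tableaux of shape $\la$ as the alternating or the symmetric group, unless $\la$ is a hook or self-conjugate. They predict that the alternating group dominates for large $n=|\la|$. We prove this in a sharp form: the symmetric group occurs for $n^{\half\log_2 n+O(1)}$ partitions of $n$. For self-conjugate shapes other than hooks and $(2,2)$, we show that the group is a Coxeter group of type $D$ or its rotation subgroup. In both cases the alternative is decided by a determinant, for which we give an explicit formula.
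\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The arithmetic used in this paper goes back to Macdonald \cite{Mac71}, who read the parity of the degree $f_\la$ of a Specht module from the $2$-core tower of $\la$. Ayyer, Prasad and Spallone \cite{APS} did the same for its determinant, and Ghosh and Spallone \cite{GS} treated all irreducible finite Coxeter groups. Their method has three steps. The determinant of a generating involution is given by the multiplicity of its eigenvalue $-1$. This multiplicity is written in terms of binomial coefficients and invariants of smaller partitions. The partitions for which it is odd are then counted by means of towers.

We apply this method to the cactus group, an infinite group generated by involutions. It acts on the set $\SYT(\la)$ of standard tableaux of shape $\la \vdash n$ through the group $G_\la$ generated by the Bender--Knuth involutions \cite{BK,CGP}. This action is also the monodromy of Bethe vectors in the Gaudin model with real parameters \cite{HKRW}.

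Liao and Rybnikov \cite{LR} prove that $G_\la$ is the alternating or the symmetric group when $\la$ is neither a hook nor self-conjugate. They show that each occurs infinitely often, and give a sufficient condition for the alternating group. In their computations the symmetric group is the more common one for small $n$, but they expect the alternating group to dominate as $n \to \infty$. For self-conjugate $\la$ they determine the orbits of $G_\la$ on pairs of tableaux.

Write $S(n)$ for the number of non-hook partitions $\la \vdash n$ with $G_\la=\Sym(\SYT(\la))$. We prove:

\begin{theorem}\label{count}
For $n \geq 128$,
\[
n^{\half \log_2 n-\frac52} \leq S(n) \leq n^{\half \log_2 n+\frac92}.
\]
The proportion of partitions $\la \vdash n$ with $G_\la=\Alt(\SYT(\la))$ tends to $1$ as $n \to \infty$.
\end{theorem}

We also identify the group for the remaining shapes, and the group $\Gamma_n$ induced on all standard tableaux with $n$ boxes at once. To a non-hook $\la$ we attach a Coxeter group $W_\la$ of permutations of $\SYT(\la)$. It has type $A_{f_\la-1}$ if $\la \neq \la'$, and type $D_{f_\la/2}$ if $\la=\la'$. Let $W_\la^+$ be its rotation subgroup, which has index $2$.

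\begin{theorem}\label{group}
Let $n \geq 5$.
\begin{enumerate}
\item If $\la \vdash n$ is not a hook, then $G_\la$ is $W_\la^+$ or $W_\la$.
\item The derived subgroup of $\Gamma_n$ is $\Alt_{n-1} \times \prod W_\la^+$, with one factor for each set $\{\la,\la'\}$ of non-hook partitions of $n$.
\end{enumerate}
\end{theorem}

Part (1) for $\la \neq \la'$ is \cite[Theorem B]{LR}, where it is deduced from the classification of triply transitive groups. Our proof treats both types together. It uses from \cite{LR} only the elementary result on pairs of tableaux, and no classification.

In Section 2 we fix notation and express the choice between $W_\la^+$ and $W_\la$ as a determinant. Section 3 disposes of hooks. Section 4 reviews what we need from \cite{Mac71} and \cite{LR}, and Section 5 proves Theorem \ref{group}.

The main computation is in Section 6. Theorem \ref{formula} decides between $W_\la^+$ and $W_\la$ for every $\la$, using only partitions obtained from $\la$ by removing one or two rim hooks. In particular, the symmetric group can occur only if one of these has odd degree. Section 7 proves a partial converse and deduces Theorem \ref{count}. It also shows that almost all self-conjugate shapes give $W_\la^+$. Unlike the counts in \cite{APS} and \cite{GS}, our count of $S(n)$ is an estimate and not a closed formula.

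\section{Notation and Preliminaries}

\subsection{Binary Notation}

For an integer $r \geq 0$, let $\bin(r)$ be the set of exponents in its binary expansion, and put
\[
A(r)=\prod_{j \in \bin(r)} 2^j.
\]
We write $\ord(r)$ for the $2$-adic valuation of a positive integer $r$.

\subsection{Partition Notation}\label{part.notation}

The conjugate of $\la$ is $\la'$, and the transpose of a tableau $T$ is $T'$. A hook is a partition whose diagram omits the box $(2,2)$. A corner is a removable box, and `$\mu \nearrow \la$' means that $\mu$ is $\la$ with a corner removed. We write $f_\la$ and $f_{\la/\mu}$ for numbers of standard tableaux.

If $\la$ has at most $d$ parts, put $\beta_i=\la_i+d-i$ for $1 \leq i \leq d$. We picture these numbers as beads. Removing a rim hook of length $\ell$ amounts to lowering a bead by $\ell$ to a vacant position.

We use two standard consequences of the abacus \cite{Ols}. A partition $\mu$ has at most $|\mu|/\ell$ removable rim hooks of length $\ell$. The number of ways to add a rim hook of length $\ell$ exceeds the number of ways to remove one by exactly $\ell$, so it is at most $|\mu|+\ell$.

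For a sequence $\gamma=(\gamma_1,\dots,\gamma_d)$ of distinct nonnegative integers with sum $r+\binom d2$, put
\[
f(\gamma)=\frac{r!}{\gamma_1! \cdots \gamma_d!}\prod_{i<j}(\gamma_i-\gamma_j).
\]
Thus $f(\gamma)=\pm f_\mu$, where $\mu \vdash r$ has the $\gamma_i$ as its beads. If $\gamma$ has a repeated entry, put $f(\gamma)=0$.

Our notation $s_\la, p_k, h_k, e_k, \omega$ and $\langle\,,\rangle$ for symmetric functions is that of \cite{Mac95}. The adjoint of multiplication by $p_k$ is $p_k^\perp$.

\subsection{Group Theory Notation}

For $1 \leq i \leq n-1$, the Bender--Knuth involution $t_i$ exchanges the entries $i$ and $i+1$ of a standard tableau if their boxes share no edge. Otherwise it fixes the tableau. It commutes with transposition of tableaux, and $t_1=1$.

Let $\Gamma_n$ be the group generated by $t_1,\dots,t_{n-1}$, acting on all standard tableaux with $n$ boxes. Let $G_\la$ be the group it induces on $\SYT(\la)$. These are the images of the cactus group \cite{BK,CGP}; see also \cite[Section 2]{LR}. Erasing the entry $n$ gives a bijection
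\begin{equation}\label{branch}
\SYT(\la)=\coprod_{\mu \nearrow \la}\SYT(\mu),
\end{equation}
under which $t_1,\dots,t_{n-2}$ act through $\Gamma_{n-1}$.

\begin{defn}
Write $b_i(\la)$ for the number of $2$-cycles of $t_i$ on $\SYT(\la)$.
\end{defn}

\subsection{Solomon Principle}

Let $\la$ be a non-hook partition of $n \geq 5$.

If $\la \neq \la'$, put $W_\la=\Sym(\SYT(\la))$ and $W_\la^+=\Alt(\SYT(\la))$. Let $V_\la$ be the permutation representation of $W_\la$.

If $\la=\la'$, then $\SYT(\la)$ falls into $m=f_\la/2$ sets $\{T,T'\}$, which we call \emph{twins}. Since $\la \supseteq (3,2,1)$, we have $m \geq 8$. The permutations commuting with transposition form a hyperoctahedral group. Let $W_\la$ be its subgroup of even permutations of $\SYT(\la)$, which is the Coxeter group of type $D_m$. Its reflection representation $V_\la$ is spanned by vectors $v_T$ with $v_{T'}=-v_T$. An element which preserves every twin is called a \emph{sign change}; those in $W_\la$ flip an even number of twins. Let $W_\la^+$ be the subgroup of $W_\la$ inducing even permutations of the twins.

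In both cases $W_\la^+$ is the kernel of the determinant of $V_\la$. The following is the principle of \cite[Section 2.4]{GS}, where it is attributed to L. Solomon, adapted to our setting.

\begin{proposition}\label{solomon}
We have $G_\la \subseteq W_\la$. The determinant of $t_i$ on $V_\la$ is $(-1)^{g_i(\la)}$, where
\[
g_i(\la)=\begin{cases} b_i(\la) & \text{if } \la \neq \la',\\ b_i(\la)/2 & \text{if } \la=\la'. \end{cases}
\]
\end{proposition}

\begin{proof}
We show that $g_i(\la)$ is the multiplicity of the eigenvalue $-1$. This is clear if $\la \neq \la'$.

Let $\la=\la'$. The tableaux $T$ and $T'$ differ in every box off the diagonal, and there are at least four such boxes. So $t_iT \neq T'$. The $2$-cycles of $t_i$ therefore come in pairs $(T\ \, t_iT)(T'\ \, t_iT')$. Each such product is a reflection in $W_\la$, and the roots of these reflections are mutually orthogonal.
\end{proof}

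\begin{defn}
Say that $\la$ is cactus-chiral if some $g_i(\la)$ is odd.
\end{defn}

Once Theorem \ref{group} is proved, it follows that $G_\la=W_\la$ exactly when $\la$ is cactus-chiral.

\section{Hooks}\label{hooks}

A standard tableau of hook shape is determined by the set of entries below its first row, which is a subset of $\{2,\dots,n\}$. For $i \geq 2$, the involution $t_i$ acts on this subset by the transposition $(i\ \, i+1)$.

Thus $G_{(n-1,1)}$ is the symmetric group $S_{n-1}$ in its natural action, and $\Gamma_n$ acts on every hook shape through this quotient. For $n \geq 5$, Proposition \ref{solomon} now gives an embedding
\begin{equation}\label{ambient}
\Gamma_n \subseteq S_{n-1} \times \prod W_\la,
\end{equation}
with factors indexed as in Theorem \ref{group}.

\section{Towers and Pairs of Tableaux}

\subsection{Review of Macdonald}

Iterating the $2$-core and $2$-quotient of $\la$ produces its $2$-core tower; see \cite{Ols} or \cite[Section 4.1]{GS}. This is a binary tree with $2^i$ nodes in row $i \geq 0$, each labeled by a staircase partition, possibly empty. The tower determines $\la$.

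Let $w_i(\la)$ be the total number of cells in row $i$. Then $|\la|=\sum_i w_i(\la)2^i$, and the $2^{i+1}$-core of $\la$ has size $\sum_{j \leq i}w_j(\la)2^j$.

\begin{proposition}[\cite{Mac71}]\label{macd}
For $\mu \vdash r$ we have
\[
\ord(f_\mu)=\sum_i w_i(\mu)-|\bin(r)|.
\]
In particular $f_\mu$ is odd exactly when every $w_i(\mu) \leq 1$, and there are $A(r)$ such partitions of $r$.
\end{proposition}

Call $\mu$ \emph{odd} if $f_\mu$ is odd. We need two bounds; the first is as in \cite[Section 4.2]{GS}.

\begin{lemma}\label{bounds}
Let $0 \leq r \leq n$, with $n \geq 1$.
\begin{enumerate}
\item We have $A(r) \leq n^{\half(\log_2 n+1)}$.
\item At most $(1+r/4)A(r)$ partitions $\mu \vdash r$ have $f_\mu \not\equiv 0 \bmod 4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part holds because $\log_2 A(r) \leq 1+2+\cdots+\lfloor \log_2 n \rfloor$.

Suppose that $\ord(f_\mu)=1$. Then $r=\sum w_i 2^i$ has just one more summand than the binary expansion of $r$. So it arises from that expansion by splitting one term $2^j$ into $2^{j-1}+2^{j-1}$. For $w \leq 3$, there are at most $2^{iw}$ ways to place $w$ cells in row $i$. Hence each $j$ contributes at most $2^{2(j-1)-j}A(r)=2^{j-2}A(r)$ towers. Now sum over $j \in \bin(r)$.
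\end{proof}

\subsection{Review of Liao--Rybnikov}

\begin{proposition}[{\cite[Section 4]{LR}}]\label{pairs}
Let $\mu,\nu \vdash n$, not both hooks and not necessarily distinct. Then $\Gamma_n$ is transitive on the set of pairs $(T_1,T_2) \in \SYT(\mu) \times \SYT(\nu)$ with $T_2 \notin \{T_1,T_1'\}$.
\end{proposition}

We also use two classical facts \cite{DM}. A primitive group containing a $3$-cycle contains the alternating group, by a theorem of Jordan. For $N \geq 5$ with $N \neq 6$, every automorphism of $\Alt_N$ or $S_N$ is conjugation by an element of $S_N$.

\section{The Rotation Subgroups}

\subsection{Separating Shapes}

For a non-hook $\mu$ with $|\mu| \geq 5$, let $X_\mu$ be $\SYT(\mu)$ if $\mu \neq \mu'$, and the set of twins if $\mu=\mu'$. Then $|X_\mu| \geq 5$ and $|X_\mu| \neq 6$.

For twins this was noted above. The non-hooks of sizes $5$ and $6$ have degrees $5$, $9$ and $16$. A larger non-hook contains $(4,2)$, $(2,2,1,1)$ or $(3,2,1)$, and so has degree at least $9$.

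\begin{lemma}\label{signs}
Let $\mu=\mu'$ be a non-hook with $|\mu| \geq 5$. Suppose that a subgroup $G \subseteq W_\mu$ induces at least $\Alt(X_\mu)$ on the twins, and contains a sign change $v \neq 1$ flipping at most four twins. Then $G \supseteq W_\mu^+$.
\end{lemma}

\begin{proof}
There are at least eight twins. Choose $g \in G$ inducing a $3$-cycle on one twin flipped by $v$ and two twins not flipped by $v$. The commutator $[v,g]$ flips exactly two twins, and its conjugates under $G$ generate all the sign changes in $W_\mu$. Thus $G$ contains the full preimage of $\Alt(X_\mu)$ in $W_\mu$.
\end{proof}

The same commutators show that $W_\mu^+$ is perfect.

\begin{proposition}\label{separate}
Let $n \geq 5$, and suppose that $G_\nu \supseteq W_\nu^+$ for every non-hook $\nu \vdash n$. Let $\mu \vdash n$ be a non-hook, and let $K \subseteq \Gamma_n$ be the subgroup fixing every tableau whose shape is neither $\mu$ nor $\mu'$. Then $K$ induces a group containing $W_\mu^+$ on $\SYT(\mu)$.
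\end{proposition}

\begin{proof}
Let $K_\nu$ be the kernel of $\Gamma_n \to G_\nu$. By Section \ref{hooks}, $K$ is the intersection of the $K_\nu$, where $\nu$ runs over $(n-1,1)$ and the non-hooks other than $\mu,\mu'$. Put $X_{(n-1,1)}=\SYT(n-1,1)$. For each of these $\nu$, and for $\nu=\mu$, the group $\overline G_\nu$ induced on $X_\nu$ is alternating or symmetric. The kernel of $G_\nu \to \overline G_\nu$ is abelian.

We claim that each of these $K_\nu$ acts nontrivially on $X_\mu$. If not, then $\overline G_\mu$ is a quotient of $G_\nu$. It has no nontrivial abelian normal subgroup, so it is a quotient of $\overline G_\nu$. Since it is not solvable, the map $\overline G_\nu \to \overline G_\mu$ is an isomorphism and $|X_\nu|=|X_\mu|$. This number is not $6$, so the isomorphism comes from a $\Gamma_n$-equivariant bijection $X_\nu \to X_\mu$. The graph of this bijection lifts to a nonempty proper invariant subset of $\SYT(\nu) \times \SYT(\mu)$. This contradicts Proposition \ref{pairs}.

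So each $K_\nu$ induces a nontrivial normal subgroup of $\overline G_\mu$, which must contain $\Alt(X_\mu)$. The commutator of two normal subgroups lies in their intersection, and $\Alt(X_\mu)$ is perfect. Therefore $K$ also induces at least $\Alt(X_\mu)$.

This finishes the proof if $\mu \neq \mu'$. If $\mu=\mu'$, then the image of $K$ is normal in $G_\mu$. So it contains the commutator $[v,g]$ of Lemma \ref{signs}, where $v \in G_\mu$ flips two twins and $g \in K$. That lemma then applies to the image of $K$.
\end{proof}

\subsection{The Induction}

\begin{lemma}\label{corner}
Let $\la$ be a non-hook of size $n \geq 6$ which is not a square. Then some $\mu \nearrow \la$ is neither a hook nor self-conjugate.
\end{lemma}

\begin{proof}
Only the removal of $(2,2)$ can produce a hook. At most one removal produces a self-conjugate partition. Indeed, if two did, then their union $\la$ would be self-conjugate with two corners on the diagonal.

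So we may assume that $\la$ has one corner, or has two corners of which one is $(2,2)$. In the first case $\la$ is a non-square rectangle, and we remove its corner. In the second case $\la$ is $(n-2,2)$ or its conjugate, and we remove the other corner.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
We prove that $G_\la \supseteq W_\la^+$ by induction on $n$. For $n=5$ we may take $\la=(3,2)$. Here $t_3$ is a transposition and $G_\la$ is doubly transitive, so $G_\la=S_5$.

Let $n \geq 6$. If $\la$ is a square, then (\ref{branch}) identifies $\SYT(\la)$ with $\SYT(\mu)$ for a self-conjugate non-hook $\mu$, compatibly with transposition. The result then follows by induction.

Otherwise choose $\mu$ as in Lemma \ref{corner}. Note that $\mu' \nearrow \la$ exactly when $\la=\la'$. By Proposition \ref{separate} for $n-1$, some $z \in G_\la$ acts as a $3$-cycle on $\SYT(\mu)$ and fixes every part of (\ref{branch}) other than $\SYT(\mu)$ and $\SYT(\mu')$.

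\medskip
{\bf Case $\la \neq \la'$:} Here $z$ is a $3$-cycle, and $G_\la$ is doubly transitive by Proposition \ref{pairs}. Jordan's theorem applies.

\medskip
{\bf Case $\la=\la'$:} Here $z$ moves six tableaux and induces a $3$-cycle on the twins. The action on twins is doubly transitive, so it contains $\Alt(X_\la)$.

Take $T$ with $R=zT \neq T$. Then $R \neq T'$. By Proposition \ref{pairs}, some $g \in G_\la$ fixes $T$ and sends $R$ to $R'$. The element $\tilde z=gzg^{-1}$ sends $T$ to $R'$.

Put $H=\langle z,\tilde z\rangle$. This group moves three or four twins, permutes them transitively, and fixes all other tableaux. The orbit of $T$ contains both $R$ and $R'$, so it is stable under transposition. Hence this orbit has $6$ or $8$ elements. But the group induced by $H$ on the twins has order dividing $3$ or $12$, respectively. So $H$ contains a nontrivial sign change, which flips at most four twins. Lemma \ref{signs} applies.

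\medskip
This proves (1). By Proposition \ref{separate}, the group $\Gamma_n$ contains $\prod W_\la^+$. This product is perfect, so it lies in the derived subgroup. The derived subgroup projects onto $\Alt_{n-1}$, and by (\ref{ambient}) it lies in $\Alt_{n-1} \times \prod W_\la^+$. This proves (2).
\end{proof}

\section{The Determinant}

\subsection{The Multiplicities}

Let $U$ be multiplication by $p_1$. Let $P$ be the linear operator with $Ps_\mu=\sum s_\nu$, summed over those $\nu \supset \mu$ for which $\nu/\mu$ consists of two boxes sharing no edge.

A $2$-cycle of $t_i$ is specified by a tableau of shape $\mu \vdash i-1$, such a partition $\nu$, and a tableau of shape $\la/\nu$. Therefore
\begin{equation}\label{b}
b_i(\la)=\sum_{\mu,\nu} f_\mu f_{\la/\nu}=\langle U^{n-1-i}PU^{i-1}1,\, s_\la \rangle.
\end{equation}

This sum can have very many terms. We shorten it by moving every $U$ to the right of $P$. Write $\ad X=UX-XU$, and for $0 \leq k \leq n-2$ put
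\[
c_k(\la)=\langle (\ad^k P)\,U^{n-2-k}1,\, s_\la \rangle.
\]

\begin{lemma}\label{span}
The integers $b_1(\la),\dots,b_{n-1}(\la)$ generate the same subgroup of $\mathbb Z$ as $c_1(\la),\dots,c_{n-2}(\la)$.
\end{lemma}

\begin{proof}
We have $U^NP=\sum_k \binom Nk (\ad^kP)U^{N-k}$. So (\ref{b}) gives
\[
b_i(\la)=\sum_{k}\binom{n-1-i}{k}c_k(\la) \qquad (1 \leq i \leq n-1).
\]
This system is unitriangular, so the $b_i(\la)$ generate the same subgroup as $c_0(\la),\dots,c_{n-2}(\la)$. Since $b_1(\la)=0$, the equation for $i=1$ expresses $c_0(\la)$ as an integer combination of the others.
\end{proof}

\subsection{Two Beads}

The operator $P$ moves two beads. We will see that this remains true of $\ad^kP$, as is familiar for two-particle operators on a fermionic Fock space. We first treat the case in which there are only two beads.

The antisymmetric polynomials in $x,y$ have the basis $[a,b]=x^ay^b-x^by^a$, for $a>b \geq 0$. On this space let $U$ be multiplication by $x+y$, and define
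\[
\Phi[a,b]=\begin{cases}[a+1,b+1] & \text{if } a-b \geq 2,\\ 0 & \text{if } a-b=1.\end{cases}
\]
Put
\[
M_k(p,q)=(-1)^{p+q}\left(\binom{k+2}{p}\binom{k}{q-1}-\binom{k}{p-1}\binom{k+2}{q}\right).
\]
Binomial coefficients with negative lower entry are $0$, so $M_k(p,q)=0$ when $p<0$.

\begin{lemma}\label{kernel}
Let $k \geq 1$, $a>b$, $c>e$ and $c+e=a+b+k+2$. The coefficient of $[c,e]$ in $(\ad^k\Phi)[a,b]$ is $M_k(e-a,e-b)$.
\end{lemma}

\begin{proof}
Write $\Phi=xy-\Pi$, where $\Pi$ multiplies $[a,b]$ by $xy$ if $a-b=1$ and kills it otherwise. Multiplication by $xy$ commutes with $U$, so
\[
\ad^k\Phi=-\ad^k\Pi=-\sum_j(-1)^j\binom kj U^{k-j}\,\Pi\, U^j.
\]

The operator $U$ changes the difference $a-b$ by $\pm1$, and terms with difference $0$ vanish. The number of walks of length $j$ on the positive integers between $1$ and $\delta$, in either direction, is the coefficient of $z^\delta$ in $(z-z^{-1})(z+z^{-1})^j$. So the number we want is the coefficient of $z^{a-b}w^{c-e}$ in
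\[
-(z-z^{-1})(w-w^{-1})(w+w^{-1}-z-z^{-1})^k.
\]

Substitute $z=u/v$ and $w=uv$. This expression becomes
\[
(u-u^{-1})^{k}(v-v^{-1})^{k+2}-(u-u^{-1})^{k+2}(v-v^{-1})^{k}.
\]
The monomial becomes $u^{k+2-2p}v^{k+2-2q}$, with $p=e-a$ and $q=e-b$. Its coefficient is $M_k(p,q)$.
\end{proof}

\subsection{The Formula}

Let $\beta=(\beta_1,\dots,\beta_d)$ be the beads of $\la$. Write $\beta^{ij}_{ab}$ for the sequence obtained from $\beta$ by replacing $\beta_i$ with $a$ and $\beta_j$ with $b$.

\begin{theorem}\label{formula}
For $\la \vdash n$ and $1 \leq k \leq n-2$,
\begin{equation}\label{c}
c_k(\la)=\sum_{i<j}\ \sum_{\substack{\beta_j \geq a>b \geq 0\\ a+b=\beta_i+\beta_j-k-2}} M_k(\beta_j-a,\beta_j-b)\, f(\beta^{ij}_{ab}).
\end{equation}
Suppose that $n \geq 5$ and $\la$ is not a hook.
\begin{enumerate}
\item If $\la \neq \la'$, then $G_\la=W_\la$ if and only if one of these numbers is odd.
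\item If $\la=\la'$, then $G_\la=W_\la$ if and only if one of these numbers is not divisible by $4$.
\end{enumerate}
\end{theorem}

\begin{proof}
The span of the $s_\mu$ with more than $d$ rows is stable under $U$ and $P$. Identify the quotient with the antisymmetric polynomials in $x_1,\dots,x_d$, by sending $s_\mu$ to $\det(x_i^{\mu_j+d-j})$. Then pairing with $s_\la$ extracts the coefficient of $x^\beta$, and $U$ is multiplication by $x_1+\cdots+x_d$. If $\gamma$ has sum $r+\binom d2$, the coefficient of $x^\gamma$ in $U^r1$ is $f(\gamma)$.

Let $\Psi$ be an operator on antisymmetric polynomials in two variables. Write $\Psi_{ij}$ for $\Psi$ acting in the variables $x_i,x_j$, and put $\widehat\Psi=\sum_{i<j}\Psi_{ij}$. We have $\Psi_{ij}=\Psi_{ji}$, and permuting the variables permutes these operators. So $\widehat\Psi$ preserves antisymmetric polynomials. Since $\Psi_{ij}$ commutes with $x_l$ for $l \neq i,j$, we have
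\[
\ad \widehat\Psi=\widehat{\ad \Psi}.
\]

We claim that $P=\widehat\Phi$. Let $F$ be antisymmetric and $\gamma$ strictly decreasing. The coefficient of $x^\gamma$ in $\Phi_{ij}F$ is $0$ if $\gamma_i-\gamma_j=1$. Otherwise it is the coefficient of $x^\gamma/(x_ix_j)$ in $F$. This vanishes unless rows $i$ and $j$ of the partition with beads $\gamma$ both end in corners. Summing over $i<j$ proves the claim.

It follows that $\ad^kP=\widehat{\ad^k\Phi}$. Apply this to $U^{n-2-k}1$ and take the coefficient of $x^\beta$. Lemma \ref{kernel} gives (\ref{c}). Statements (1) and (2) follow from Lemma \ref{span}, Proposition \ref{solomon} and Theorem \ref{group}.
\end{proof}

With $d \leq n$, each sum (\ref{c}) has $O(n^3)$ terms. So $G_\la$ can be identified in time polynomial in $n$.

\medskip
{\bf Example:} Let $\la=(3,2)$ and $\beta=(4,2)$. For $k=1,2,3$ the only terms are $(a,b)=(2,1)$, $(2,0)$ and $(1,0)$, respectively. They give $c_1=-1$, $c_2=2$ and $c_3=-5$. Hence $G_\la=S_5$.

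\begin{corollary}\label{near}
Let $\la$ be cactus-chiral. Then $\la$ is obtained by adding one or two rim hooks to a partition $\mu$ with $|\mu| \leq n-3$, where $\mu$ is odd if $\la \neq \la'$, and $f_\mu \not\equiv 0 \bmod 4$ if $\la=\la'$.
\end{corollary}

\begin{proof}
For some $k \geq 1$, some term of (\ref{c}) has $f(\beta^{ij}_{ab})$ odd, or respectively not divisible by $4$. Let $\mu$ be the partition with these beads. The entries of $\beta^{ij}_{ab}$ are distinct and $b<\beta_j$, so $b$ is a vacant position of $\beta$.

If $a=\beta_j$, then $\mu$ results from the single move $\beta_i \to b$. Otherwise $a$ is also vacant, and $\mu$ results from the moves $\beta_j \to b$ and $\beta_i \to a$.
\end{proof}

\subsection{Values for small $n$}

The following values come from (\ref{b}). Up to conjugation, the table includes every non-hook with $5 \leq n \leq 7$.

\begin{center}
\begin{tabular}{|c|c|c|}
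\hline
$\la$ & $b_2(\la),\dots,b_{n-1}(\la)$ & $G_\la$\\
\hline\hline
$(3,2)$ & $2,1,2$ & $S_5$\\ \hline
$(4,2)$ & $3,2,3,3$ & $S_9$\\ \hline
$(3,3)$ & $2,1,2,0$ & $S_5$\\ \hline
$(3,2,1)$ & $6,4,6,8$ & $W(D_8)$\\ \hline
$(5,2)$ & $4,3,4,4,4$ & $S_{14}$\\ \hline
$(4,3)$ & $5,3,5,3,5$ & $S_{14}$\\ \hline
$(4,2,1)$ & $12,9,12,14,15$ & $S_{35}$\\ \hline
$(3,3,1)$ & $8,5,8,8,5$ & $S_{21}$\\ \hline
$(4,2,2)$ & $20,14,20,22,20,16$ & $\Alt_{56}$\\ \hline
\end{tabular}
\end{center}

\subsection{A Criterion on the Tower}

One crowded row of the tower is enough to force the alternating group. We have not tried to optimize the constant.

\begin{corollary}
Let $\la$ be neither a hook nor self-conjugate. If some row of its $2$-core tower has at least $22$ cells, then $G_\la=\Alt(\SYT(\la))$.
\end{corollary}

\begin{proof}
Fix $i$ and put $t=2^{i+1}$. Display partitions on an abacus with $t$ runners and a large multiple of $t$ beads. Let $y_r$ be the number of beads on runner $r$, minus the number for the empty partition. By \cite{GKS}, the $t$-core has size
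\[
\sum_{r=0}^{t-1}\left(\tfrac t2 y_r^2+ry_r\right).
\]
Moving a bead from runner $s$ to runner $r \neq s$ changes this by $t(y_r-y_s+1)+r-s$, which is less than $t(y_r-y_s+2)$.

The $t$-core of an odd partition has size less than $t$, by Proposition \ref{macd}. Its arms and legs are then shorter than $t$, so all $|y_r| \leq 1$. Adding a first rim hook increases the size of the core by less than $4t$, and adding a second increases it by less than $6t$. So if $\la$ is cactus-chiral, Corollary \ref{near} gives $w_i(\la)2^i<11t$. That is, $w_i(\la)<22$.
\end{proof}

\section{Final Count}

\subsection{Upper Bounds}

\begin{proposition}\label{upper}
Let $n \geq 5$. Then $S(n) \leq n^{\half\log_2n+\frac92}$, and at most $n^{\half\log_2n+\frac{11}2}$ self-conjugate partitions of $n$ are cactus-chiral.
\end{proposition}

\begin{proof}
Fix $\mu \vdash r$ with $r \leq n-3$. By Section \ref{part.notation}, a rim hook of given length can be added in at most $n$ ways, as long as the result has size at most $n$. So at most $n+(n-1)n^2 \leq n^3$ partitions of $n$ arise from $\mu$ by adding one or two rim hooks. There are fewer than $n$ values of $r$. Now apply Corollary \ref{near} and Lemma \ref{bounds}, noting that $1+r/4 \leq n$.
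\end{proof}

\subsection{Adding a Rim Hook to an Odd Partition}

We next prove a partial converse to Corollary \ref{near}. It rests on one parity calculation.

\begin{lemma}\label{parity}
For $k \geq 4$ we have
\[
\langle Pp_1^k,\, p_kh_2 \rangle \equiv \frac{k(k-3)}{2} \mod 2.
\]
\end{lemma}

\begin{proof}
By the Pieri rule, multiplication by $h_2$ equals $P+H$, where $H$ adds a horizontal domino. Since $h_2p_1^k$ is a polynomial in $p_1$ and $p_2$, it is orthogonal to $p_kh_2$. So we may replace $P$ with $H$.

For $l \geq 2$, the Murnaghan--Nakayama rule gives
\begin{equation}\label{MN}
p_lh_2 \equiv s_{(l+2)}+s_{(2,1^l)}+s_{(2,2,1^{l-2})}+\sum_{a=3}^{l-1}s_{(a,3,1^{l-1-a})} \mod 2.
\end{equation}
Take $l=k$, and remove a horizontal domino from each of these shapes in all possible ways. The first shape leaves $(k)$. The next two have no removable horizontal domino. The shape $(a,3,1^{k-1-a})$ leaves the hook $(a,1^{k-a})$, and also leaves $(a-2,3,1^{k-1-a})$ if $a \geq 5$. Hence
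\[
\langle Hp_1^k,\, p_kh_2 \rangle \equiv 1+\sum_{a=3}^{k-1}\binom{k-1}{a-1}+\sum_{a=3}^{k-3}f_{(a,3,1^{k-3-a})} \mod 2.
\]

The first sum equals $2^{k-1}-k-1$, which is congruent to $k-1$. For the second, take $l=k-2$ in (\ref{MN}) and pair with $p_1^k$. The left side gives $0$. So the second sum is congruent to
\[
f_{(k)}+f_{(2,1^{k-2})}+f_{(2,2,1^{k-4})}=1+(k-1)+\frac{k(k-3)}{2}.
\]
Adding the three contributions gives the lemma.
\end{proof}

\begin{proposition}\label{converse}
Let $5 \leq k \leq n-2$, with $k \equiv 1$ or $2 \bmod 4$. For every odd partition $\kappa \vdash n-k$, one can add a rim hook of length $k$ to $\kappa$ so that $b_{k+1}(\la)$ is odd for the resulting partition $\la$.
\end{proposition}

\begin{proof}
By (\ref{b}),
\[
\sum_{\la \vdash n}b_{k+1}(\la)s_\la=p_1^{n-k-2}\cdot Pp_1^k.
\]
The symmetric function $p_k^\perp(Pp_1^k)$ has degree $2$, so it equals $\alpha h_2+\alpha' e_2$, where
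\[
\alpha=\langle Pp_1^k,p_kh_2\rangle \quad \text{and} \quad \alpha'=\langle Pp_1^k,p_ke_2\rangle.
\]
The involution $\omega$ commutes with $P$, so $\alpha'=\pm\alpha$. By Lemma \ref{parity}, $\alpha$ is odd. Thus $p_k^\perp(Pp_1^k) \equiv h_2+e_2=p_1^2$ modulo $2$.

Since $p_k^\perp$ commutes with multiplication by $p_1$, we obtain
\[
\sum_{\la \vdash n}b_{k+1}(\la)\,p_k^\perp s_\la \equiv p_1^{n-k} \mod 2.
\]
Now pair with $s_\kappa$. The right side gives $f_\kappa$, which is odd. The left side gives the sum of $\pm b_{k+1}(\la)$ over those $\la$ obtained from $\kappa$ by adding a rim hook of length $k$. One of these terms must be odd.
\end{proof}

\subsection{Proof of Theorem \ref{count}}

The upper bound is in Proposition \ref{upper}. For the lower bound, put $L=\log_2n \geq 7$ and $J=\lfloor L \rfloor$. Choose $r$ with
\[
2^{J-1}-4 \leq r \leq 2^{J-1}-1 \quad \text{and} \quad n-r \equiv 1 \bmod 4,
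\]
and put $k=n-r$. Then $\bin(r)$ contains $2,3,\dots,J-2$, so
\[
A(r) \geq 2^{\half(J-1)(J-2)-1}>2^{\half(L-2)(L-3)-1}=4\,n^{\half L-\frac52}.
\]

Since $k>n/2$, a partition of $n$ has at most one removable rim hook of length $k$. So Proposition \ref{converse} produces $A(r)$ distinct partitions $\la \vdash n$ with $b_{k+1}(\la)$ odd. At most $n$ of them are hooks, and $n \leq n^{\half L-\frac52}$. The others are not self-conjugate, by Proposition \ref{solomon}. For these, Theorem \ref{group} gives $G_\la=\Sym(\SYT(\la))$. The lower bound follows.

It remains to compare with the number $p(n)$ of all partitions. By \cite{HR},
\[
\log p(n) \sim \pi\sqrt{2n/3}.
\]
A partition is self-conjugate exactly when its $2$-quotient has the form $(\mu,\mu')$. There are $2$-cores of sizes $0,1,3$ and $6$. So the number $q(n)$ of self-conjugate partitions of $n$ satisfies
\begin{equation}\label{sc}
p(\lfloor n/4 \rfloor-1) \leq q(n) \leq (n+1)\,p(\lfloor n/4 \rfloor).
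\end{equation}
Hence $S(n)+q(n)+n=o(p(n))$. Every partition not counted by this sum has $G_\la=\Alt(\SYT(\la))$. \qed

\subsection{Self-Conjugate Shapes}

\begin{theorem}
Among the self-conjugate partitions of $n$, the proportion with $G_\la=W_\la^+$ tends to $1$ as $n \to \infty$. On the other hand, $G_\la$ is the full Coxeter group of type $D_{f_\la/2}$ for $\la=(a,2,1^{a-2})$ whenever $a-2$ is a power of $2$.
\end{theorem}

\begin{proof}
There is at most one self-conjugate hook of each size. So the first statement follows from Theorem \ref{group}, Proposition \ref{upper} and the lower bound in (\ref{sc}).

For $\la=(a,2,1^{a-2})$, the skew shape $\la/(2,1)$ is a disjoint union of a row of length $a-2$, a column of length $a-2$, and a single box. Therefore
\[
b_2(\la)=f_{\la/(2,1)}=(2a-3)\binom{2a-4}{a-2}.
\]
By Kummer's theorem, $\ord b_2(\la)=|\bin(a-2)|$. If $a-2$ is a power of $2$, then $g_2(\la)$ is odd, and $\la$ is cactus-chiral.
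\end{proof}

\begin{thebibliography}{HKRW20}

\bibitem[APS17]{APS}
A.~Ayyer, A.~Prasad, and S.~Spallone.
Representations of symmetric groups with non-trivial determinant.
{\em J. Combin. Theory Ser. A}, 150:208--232, 2017.

\bibitem[BK96]{BK}
A.~D. Berenstein and A.~N. Kirillov.
Groups generated by involutions, Gelfand--Tsetlin patterns, and combinatorics of Young tableaux.
{\em St. Petersburg Math. J.}, 7(1):77--127, 1996.

\bibitem[CGP20]{CGP}
M.~Chmutov, M.~Glick, and P.~Pylyavskyy.
The Berenstein--Kirillov group and cactus groups.
{\em J. Comb. Algebra}, 4:111--140, 2020.

\bibitem[DM96]{DM}
J.~D. Dixon and B.~Mortimer.
{\em Permutation Groups}.
Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem[GKS90]{GKS}
F.~Garvan, D.~Kim, and D.~Stanton.
Cranks and $t$-cores.
{\em Invent. Math.}, 101:1--17, 1990.

\bibitem[GS17]{GS}
D.~Ghosh and S.~Spallone.
Determinants of representations of Coxeter groups.
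arXiv:1710.03039, 2017.

\bibitem[HKRW20]{HKRW}
I.~Halacheva, J.~Kamnitzer, L.~Rybnikov, and A.~Weekes.
Crystals and monodromy of Bethe vectors.
{\em Duke Math. J.}, 169:2337--2419, 2020.

\bibitem[HR18]{HR}
G.~H. Hardy and S.~Ramanujan.
Asymptotic formul\ae\ in combinatory analysis.
{\em Proc. London Math. Soc. (2)}, 17:75--115, 1918.

\bibitem[LR25]{LR}
S.~Liao and L.~Rybnikov.
Maximal transitivity of the cactus group on standard Young tableaux.
arXiv:2506.16561, 2025.

\bibitem[Mac71]{Mac71}
I.~G. Macdonald.
On the degrees of the irreducible representations of symmetric groups.
{\em Bull. London Math. Soc.}, 3:189--192, 1971.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald.
{\em Symmetric Functions and Hall Polynomials}.
Second edition, Oxford University Press, 1995.

\bibitem[Ols93]{Ols}
J.~B. Olsson.
{\em Combinatorics and Representations of Finite Groups}.
Vorlesungen aus dem Fachbereich Mathematik der Universit\"at GH Essen 20, 1993.

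\end{thebibliography}

\end{document}
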